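\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\zA}{\zeta^{\mathbb{A}^1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the rationality of $\mbox{dlog}$ $\mathbb{A}^1$-zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

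\begin{abstract}
Bilu, Ho, Srinivasan, Vogt, and Wickelgren lifted the logarithmic derivative of the
zeta function $\zeta_X$ of a smooth proper $\FF_q$-scheme to a power series over the
Grothendieck--Witt ring. Hu proved that this series is always rational, and that it can
fail to be dlog rational. We give a proof in which each assertion takes a few lines.
The point is that the torsion part of the series can be read off from the Euler product
of $\zeta_X(t)\zeta_X(-t)/\zeta_X(t^2)$ modulo $4$. The same congruence gives Hu's
periodicity theorem, with the same bounds.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth proper scheme over $\FF_q$, and let $b_d$ be the number of its closed
points of degree $d$, so that $|X(\FF_{q^m})|=\sum_{d\mid m}db_d$. The zeta function of
$X$ is
\begin{align*}
\zeta_X(t)=\exp\Big(\sum_{m\geq 1}|X(\FF_{q^m})|\frac{t^m}{m}\Big)
=\prod_{d\geq 1}(1-t^d)^{-b_d}.
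\end{align*}
By Dwork's theorem (\cite{Dwo60}, see also \cite[Chapter V]{Kob84}),
\begin{align}\label{eq-Dwork}
\zeta_X=P/Q\quad\text{for some }P,Q\in 1+t\ZZ[t].
\end{align}

Bilu, Ho, Srinivasan, Vogt, and Wickelgren \cite{BHSVW22} replaced the number
$|X(\FF_{q^m})|$ by the trace $\tau_m$ of the $m$-th power of Frobenius in the stable
motivic homotopy category. This trace lies in the Grothendieck--Witt ring $\GW(\FF_q)$,
and one puts
\begin{align*}
\dlog\zA_X:=\sum_{m\geq 1}\tau_mt^{m-1}\in\GW(\FF_q)[[t]].
\end{align*}
For even $q$ we have $\GW(\FF_q)=\ZZ$, and this series is just $\zeta_X'/\zeta_X$. For
odd $q$ we have
\begin{align*}
\GW(\FF_q)=\ZZ[\varepsilon]/(\varepsilon^2,2\varepsilon),\qquad
\varepsilon=\langle u\rangle-\langle 1\rangle,
\end{align*}
with $u\in\FF_q^\times$ a non-square, and Hoyois' trace formula \cite{Hoy14} gives (see
\cite[Theorem 8.9]{BHSVW22})
\begin{align}\label{eq-trace}
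\tau_m=\sum_{d\mid m}db_d+\varepsilon\sum_{\substack{d\mid m\\ d\text{ even}}}b_d .
\end{align}
The reader may take (\ref{eq-trace}) as the definition of $\tau_m$. There are two notions
of rationality for such series, the second of which is due to \cite{BHSVW22}.

\begin{definition}
A series $h\in\GW(\FF_q)[[t]]$ is \emph{rational} if $gh$ is a polynomial for some
$g\in 1+t\,\GW(\FF_q)[t]$. It is \emph{dlog rational} if it is a finite
$\GW(\FF_q)$-linear combination of series $g'/g$ with $g\in 1+t\,\GW(\FF_q)[t]$.
\end{definition}

In \cite{BHSVW22}, $\dlog\zA_X$ is shown to be dlog rational when $X$ is smooth projective
and has a simple cellular structure. The general case was settled by Hu
\cite[Theorem 1.4]{Hu23}. We prove Hu's theorem in the following more explicit form.

\begin{theorem}\label{thm-main}
Let $X$ be a smooth proper scheme over $\FF_q$.
\begin{enumerate}
\item[(i)] The series $\dlog\zA_X$ is rational. For odd $q$ it is given by
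\begin{align}\label{eq-closed}
\dlog\zA_X=\frac{\zeta_X'(t)}{\zeta_X(t)}
+\varepsilon\cdot\frac{1}{2t}\left(\frac{\zeta_X(t)\zeta_X(-t)}{\zeta_X(t^2)}-1\right),
\end{align}
where the division by $2t$ takes place in $\ZZ[[t]]$.
\item[(ii)] If $q$ and $b_4$ are odd, for instance if $q$ is odd and
$X=\Spec\FF_{q^4}$, then $\dlog\zA_X$ is not dlog rational.
\end{enumerate}
\end{theorem}

Hu deduces rationality from a statement about power sums. For $n\in\NN$ and
$\mathbf{a}=(a_1,\dots,a_n)\in\ZZ^n$, write
\begin{align}\label{eq-f}
f(x)=x^n-a_1x^{n-1}+\dots+(-1)^na_n=\prod_{i=1}^n(x-\theta_i),\qquad
s_j=\sum_{i=1}^n\theta_i^j,
\end{align}
and put
\begin{align}\label{eq-F}
F(m,\mathbf{a}):=\sum_{j\mid m}(-1)^j\frac{s_j}{j}\prod_{p\mid\frac mj}\Big(1-\frac1p\Big)
=\frac1m\sum_{j\mid m}(-1)^j\phi\Big(\frac mj\Big)s_j .
\end{align}
Our proof of Theorem \ref{thm-main} does not involve $F$, but the method also yields Hu's
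results on it \cite[Theorems 1.5 and 2.1--2.3]{Hu23}.

\begin{theorem}\label{thm-parity}
Let $\mathbf{a}\in\ZZ^n$.
\begin{enumerate}
\item[(i)] For every $m\in\NN$, $F(m,\mathbf{a})$ is an integer, whose parity depends only
on $m$ and $\mathbf{a}\bmod 4$.
\item[(ii)] There is an integer $N$ with $1\leq N\leq 2^n-1$ such that
$F(m+2N,\mathbf{a})\equiv F(m,\mathbf{a})\pmod 2$ for all $m\geq 2N+1$, and even for all
$m\geq 1$ when $a_n$ is odd.
\end{enumerate}
\end{theorem}

The only earlier proof of these results that we know of is the one in \cite{Hu23}. It works
with one coefficient at a time. Multinomial congruences express $F\bmod 2$ through the
quotients $(s_{2m}-s_m)/2^{v_2(m)+1}$; a theory of descendible periodic functions isolates
the property of these quotients that is needed; and that property is verified by trace
computations in possibly ramified extensions of $\mathbb{Q}_2$. We replace all three steps
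by one congruence of power series, Proposition \ref{prop-mod4}, which is checked on a single
Euler factor. Our only external inputs are (\ref{eq-Dwork}) and (\ref{eq-trace}), which are
also the starting point of \cite{Hu23}.

The tools are classical. The comparison of $Z(t)^p$ with $Z(t^p)$ is familiar from the
Dieudonn\'e--Dwork lemma \cite[Chapter IV]{Kob84}, the reduction of
$\prod(1+t^d)/(1-t^d)$ modulo powers of $2$ from the theory of overpartitions
\cite{Mah04}, and the use of Euler exponents to encode congruences between power sums from
the theory of necklace rings \cite{MR83}. The idea of disproving dlog rationality by
comparing the coefficients of $t$ and $t^3$ is Hu's \cite[Proposition 3.1]{Hu23}. We obtain
that comparison from the identity $h'=h^2$ for logarithmic derivatives in characteristic
$2$, an instance of Cartier's description of logarithmic differentials \cite{Car57}.

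The two parts of Theorem \ref{thm-main} are proved in Sections \ref{sec:rationality} and
\ref{sec:counterexamples}, and Theorem \ref{thm-parity} in Section \ref{sec:parity}. As a
supplement, Appendix \ref{sec:criterion} determines all $X$ for which $\dlog\zA_X$ is dlog
rational.

\section*{Notations}
We write $\NN=\{1,2,\dots\}$, $\phi$ for Euler's totient function, and $v_2$ for the
$2$-adic valuation. The letter $p$ stands for a prime. Congruences between power series are
meant coefficientwise, and infinite sums and products converge $t$-adically. The
\emph{odd part} $[g]_{\mathrm{odd}}$ of a power series $g$ is the sum of its terms of odd
degree, and the \emph{even part} is the sum of the remaining terms.

\section{Rationality and a congruence modulo 4}\label{sec:rationality}

\begin{proposition}\label{prop-mod4}
For arbitrary integers $b_1,b_2,\dots$, put
\begin{align*}
Z(t)=\prod_{d\geq 1}(1-t^d)^{-b_d},\qquad
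D(t)=\sum_{d\text{ even}}\frac{b_dt^d}{1-t^d}
=\sum_{m\geq 1}\Big(\sum_{\substack{d\mid m\\ d\text{ even}}}b_d\Big)t^m .
\end{align*}
Then, in $\ZZ[[t]]$,
\begin{align*}
\frac{Z(t)Z(-t)}{Z(t^2)}\equiv 1+2D(t)\pmod 4 .
\end{align*}
\end{proposition}
\begin{proof}
The left side is the product over all $d$ of the $b_d$-th powers of
\begin{align*}
\frac{1-t^{2d}}{(1-t^d)(1-(-t)^d)}=
\begin{cases}
1,&\text{if $d$ is odd},\\[2pt]
1+\dfrac{2t^d}{1-t^d},&\text{if $d$ is even}.
\end{cases}
\end{align*}
Now use $(1+2x)(1+2y)^{\pm1}\equiv 1+2(x\pm y)\pmod 4$ for $x,y\in t\ZZ[[t]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
For even $q$ the assertion follows from (\ref{eq-Dwork}). Let $q$ be odd, and take
$Z=\zeta_X=P/Q$ in Proposition \ref{prop-mod4}. Formula (\ref{eq-trace}) says that
\begin{align}\label{eq-split}
\dlog\zA_X=\frac{P'}{P}-\frac{Q'}{Q}+\varepsilon\frac{D}{t}.
\end{align}
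We have $Z(t)Z(-t)/Z(t^2)=U/V$, where
\begin{align}\label{eq-UV}
U=P(t)P(-t)Q(t^2),\qquad V=Q(t)Q(-t)P(t^2)
\end{align}
lie in $1+t\ZZ[t]$. By the proposition, $U-V\equiv 2VD\pmod 4$. Hence $W:=(U-V)/2$ lies in
$t\ZZ[t]$, and $D\equiv W/V\pmod 2$. Since $2\varepsilon=0$, we may replace $D$ by $W/V$ in
(\ref{eq-split}). This gives both the rationality and (\ref{eq-closed}).
\end{proof}

\begin{example}
Let $q$ be odd, and let $E/\FF_q$ be an elliptic curve with trace of Frobenius $a$, so that
$\zeta_E=(1-at+qt^2)/((1-t)(1-qt))$. The assignment $Z\mapsto D$ turns products into sums.
Applying Proposition \ref{prop-mod4} to the three factors separately, we find
\begin{align*}
\dlog\zA_E=\frac{\zeta_E'}{\zeta_E}+\varepsilon\left(\frac{\binom q2t}{1+t^2}
+\frac{\big(\binom a2+1\big)t+\binom q2t^3}{1+at^2+t^4}\right).
\end{align*}
This formula contains the eight cases tabulated in \cite[Proposition 3.2]{Hu23}.
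\end{example}

\section{Counterexamples to \texorpdfstring{$\mathrm{dlog}$}{dlog} rationality}
\label{sec:counterexamples}

In this section $q$ is odd.

\begin{proposition}\label{prop-obstruction}
If $h=\sum_{m\geq 1}h_mt^{m-1}\in\GW(\FF_q)[[t]]$ is dlog rational, then
$h_{4m}-h_{2m}\in 2\,\GW(\FF_q)$ for all $m\in\NN$.
\end{proposition}
\begin{proof}
The conclusion is preserved by linear combinations, so we may assume $h=g'/g$. Reduce the
coefficients to $\GW(\FF_q)/2=\FF_2[\varepsilon]/(\varepsilon^2)$. In characteristic $2$ we
have $g''=0$, and so $h'=h^2$. Comparing the coefficients of $t^{2m-2}$ gives
\begin{align}\label{eq-square}
h_{2m}=h_m^2 .
\end{align}
The only squares in $\FF_2[\varepsilon]/(\varepsilon^2)$ are $0$ and $1$. Hence
$h_{2m}\in\{0,1\}$, and $h_{4m}=h_{2m}^2=h_{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(ii)]
By (\ref{eq-trace}), $\tau_4-\tau_2=(4+\varepsilon)b_4$. For odd $b_4$ this does not lie in
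$2\,\GW(\FF_q)$, and Proposition \ref{prop-obstruction} applies.
\end{proof}

Geometrically connected counterexamples are just as easy to check.

\begin{example}
Hu's counterexample is the elliptic curve $E\colon y^2=x^3+2x$ over $\FF_5$. Its only
rational points are $(0,0)$ and the point at infinity, so its Frobenius eigenvalues are
$2\pm i$. From $(2+i)^2=3+4i$ and $(2+i)^4=-7+24i$ we get $|E(\FF_{25})|=20$ and
$|E(\FF_{625})|=640$. Thus $b_4=(640-20)/4=155$ is odd.
\end{example}

\begin{example}
For any odd $q$, the plane $\mathbb{P}^2$ has an even number $(q^8-q^2)/4$ of closed points
of degree $4$. Blowing up one of them replaces it by $\mathbb{P}^1_{\FF_{q^4}}$, and so
increases $b_4$ by $q^4$. The resulting surface has odd $b_4$.
\end{example}

\section{Integrality and periodic parity}\label{sec:parity}

Fix $\mathbf{a}\in\ZZ^n$, keep the notation (\ref{eq-f}), and abbreviate
$F(m)=F(m,\mathbf{a})$. In this section,
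\begin{align*}
P(t)=\prod_{i=1}^n(1-\theta_it)=1-a_1t+\dots+(-1)^na_nt^n .
\end{align*}
Like any element of $1+t\ZZ[[t]]$, the series $1/P$ can be written as
$\prod_{d\geq1}(1-t^d)^{-b_d}$ with $b_d\in\ZZ$: one chooses $b_1,b_2,\dots$ in turn so as
to match the coefficients of $t,t^2,\dots$. Taking logarithmic derivatives gives
\begin{align}\label{eq-powerSums}
\sum_{j\geq 1}s_jt^j=-\frac{tP'(t)}{P(t)},\qquad s_j=\sum_{d\mid j}db_d .
\end{align}

\begin{lemma}\label{lem-F}
If $m$ is even, then $F(m)=\sum_{d\mid m,\ d\text{ even}}b_d$. If $m$ is odd, then
$F(m)=-\sum_{d\mid m}b_d$, which is congruent to $s_m$ modulo $2$.
\end{lemma}
\begin{proof}
Substitute (\ref{eq-powerSums}) in (\ref{eq-F}), and write $m=dk$ and $j=de$. Exactly
$\phi(k/e)$ of the integers $r=1,\dots,k$ have $\gcd(r,k)=e$, so
\begin{align*}
F(m)=\sum_{dk=m}\frac{b_d}{k}\sum_{e\mid k}(-1)^{de}\phi\Big(\frac ke\Big)
=\sum_{dk=m}\frac{b_d}{k}\sum_{r=1}^k(-1)^{d\gcd(r,k)} .
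\end{align*}
The inner sum is $k$ if $d$ is even, $0$ if $d$ is odd and $k$ is even, and $-k$ if both
are odd. The last assertion follows from (\ref{eq-powerSums}).
\end{proof}

\begin{proposition}\label{prop-generating}
The polynomial
\begin{align*}
R(t)=\frac{P(t^2)-P(t)P(-t)}{2}+\big[tP'(t)P(t)\big]_{\mathrm{odd}},
\end{align*}
of degree at most $2n$, has integer coefficients, and
\begin{align}\label{eq-generating}
P(t^2)\sum_{m\geq 1}F(m)t^m\equiv R(t)\pmod 2 .
\end{align}
\end{proposition}
\begin{proof}
We have $P(t)P(-t)\equiv P(t)^2\equiv P(t^2)\pmod 2$, so $R\in\ZZ[t]$. By Lemma
\ref{lem-F}, the even part of $\sum F(m)t^m$ is the series $D$ attached to $Z=1/P$ in
Proposition \ref{prop-mod4}. That proposition gives
\begin{align*}
P(t^2)-P(t)P(-t)\equiv 2P(t)P(-t)D\equiv 2P(t^2)D\pmod 4,
\end{align*}
which is the even part of (\ref{eq-generating}). By Lemma \ref{lem-F} again, the odd part
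of $\sum F(m)t^m$ agrees modulo $2$ with that of $\sum s_mt^m$. Finally,
$P(t^2)\sum s_mt^m\equiv tP'(t)P(t)\pmod 2$ by (\ref{eq-powerSums}), which gives the odd
part of (\ref{eq-generating}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-parity}]
(i) Integrality is contained in Lemma \ref{lem-F}. The second assertion follows from
(\ref{eq-generating}), because $P\bmod 2$ and $R\bmod 2$ are determined by
$\mathbf{a}\bmod 4$.

(ii) Regard the functions $g\colon\NN\to\FF_2$ as an $\FF_2[x]$-module via
$(xg)(m)=g(m+2)$. Comparing the coefficients of $t^{m+2n}$ in (\ref{eq-generating}), for
$m\geq 1$, shows that $f(x)$ annihilates $\bar F:=F\bmod 2$.

The ring $\FF_2[x]/(f)$ has $2^n$ elements. The powers $x,x^2,\dots$ omit $0$ if $x$ is a
unit of this ring, and omit $1$ otherwise. So $x^i=x^j$ for some $1\leq i<j\leq 2^n$. Let
$N$ be the multiple of $j-i$ with $i\leq N<j$. Then $N\leq 2^n-1$ and $x^{2N}=x^N$. Thus
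$\bar F(m+4N)=\bar F(m+2N)$ for all $m\geq 1$, as required. If $a_n$ is odd, then $x$ is a
unit, so $x^N=1$ and $\bar F(m+2N)=\bar F(m)$ for all $m\geq 1$.
\end{proof}

\begin{remark}
In \cite[Proposition 4.4]{Hu23}, $F(m)$ is stated to be even for odd $m$, whereas the
definition (\ref{eq-F}) gives $F(1)=-a_1$. The discrepancy is harmless. Only even $m$ are
relevant to $\dlog\zA_X$, and since the period $2N$ is even, Theorem \ref{thm-parity}
remains true if $F(m)$ is redefined to be $0$ for odd $m$.
\end{remark}

\appendix
\section{A criterion for \texorpdfstring{$\mathrm{dlog}$}{dlog} rationality}
\label{sec:criterion}

We show that, for the series $\dlog\zA_X$, the obstruction in Proposition
\ref{prop-obstruction} is the only one. Nothing above depends on this. The middle paragraph
of the proof verifies a special case of Cartier's theorem \cite{Car57}.

\begin{proposition}
Let $q$ be odd, and let $X$ be smooth and proper over $\FF_q$. Then $\dlog\zA_X$ is dlog
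rational if and only if, for every $d$ divisible by $4$, the number $b_d$ of closed points
of degree $d$ is even.
\end{proposition}
\begin{proof}
By (\ref{eq-trace}), $\tau_{4m}-\tau_{2m}=\sum_d(d+\varepsilon)b_d$, where $d$ runs over
the divisors of $4m$ that do not divide $2m$. These are all multiples of $4$, and the
largest is $4m$. So if $\dlog\zA_X$ is dlog rational, Proposition \ref{prop-obstruction}
and induction on $m$ show that every $b_{4m}$ is even.

Conversely, suppose that every $b_{4m}$ is even, and work in $\FF_2[[t]]$. The series $D$
in (\ref{eq-split}) equals $S(t^2)=S^2$, where $S=\sum_{m\geq1}\sigma_mt^m$ and
$\sigma_m=\sum_{k\mid m}b_{2k}$. The hypothesis gives $\sigma_{2m}=\sigma_m$, so the even
part of $S$ is $S^2$. Its odd part is $tS'$, whence
\begin{align}\label{eq-S}
S^2=S+tS' .
\end{align}
The polynomials (\ref{eq-UV}) are polynomials in $t^2$, so $S(t^2)=W/V$ shows that $S$ is
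rational. Write $S=A/B$ with coprime $A,B\in\FF_2[t]$, so that $A(0)=0$ and $B(0)=1$. Then
(\ref{eq-S}) reads $A(A+tB')=B(A+tA')$, and so $B$ divides $A+tB'$. In other words,
$S+tB'/B$ is a polynomial. It has no constant term, and its coefficients of $t^m$ and
$t^{2m}$ agree for all $m$, by $\sigma_{2m}=\sigma_m$ and by (\ref{eq-square}) for
$h=B'/B$. It is therefore zero.

Now (\ref{eq-S}) gives $D/t=B'/B+(A/B)'$ in $\FF_2[[t]]$. Lift $A$ to $t\ZZ[t]$ and $B$ to
$1+t\ZZ[t]$. Since $B+\varepsilon A=B(1+\varepsilon A/B)$ and
$\varepsilon^2=2\varepsilon=0$, we obtain
\begin{align*}
\varepsilon\frac Dt=(\varepsilon-1)\frac{B'}{B}
+\frac{(B+\varepsilon A)'}{B+\varepsilon A}.
\end{align*}
Together with (\ref{eq-split}), this shows that $\dlog\zA_X$ is dlog rational.
\end{proof}

\end{document}
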